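\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\PP{\mathbb P}
\def\HH{\mathbb H}
\def\VV{\mathbb V}
\def\EE{\mathbb E}
\def\cX{\mathcal X}
\def\cU{\mathcal U}
\def\Res{\operatorname{Res}}
\def\Ker{\operatorname{Ker}}
\def\dv{\operatorname{div}}
\def\GL{\mathrm{GL}}
\def\MNL{M_{NL}}
\def\Claim#1{\medskip\noindent\textbf{Claim #1}\; }

\title{Maximal families of hypersurfaces with non-trivial regulator
and log Calabi-Yau pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Introduction}

Green [G] and Voisin [V1] proved that, for $d\geq5$, the surfaces containing a line form the largest component of the Noether-Lefschetz locus of surfaces of degree $d$ in $\PP^3$. Asakura and Saito [AS] found a counterpart for higher Chow groups. For a smooth quasi-projective complex variety $U$ put
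$$B^q(U)=H^q(U,\Q(q))\cap F^qH^q(U,\C).$$
Its elements, the {\it Beilinson-Hodge cycles}, are the logarithmic $q$-forms with periods in $\Q(q)$. Beilinson's Hodge conjecture for $U$ asks that
$$reg_U : CH^q(U,q)\otimes\Q\to B^q(U),\qquad
\{g_1,\dots,g_q\}\mapsto d\log g_1\wedge\dots\wedge d\log g_q,$$
be surjective. For complements of three plane sections in a surface, [AS] determines the largest families with unexpected Beilinson-Hodge cycles and verifies the conjecture for their general members.

\medbreak
We treat the corresponding problem for the regulator of a projective hypersurface of any dimension $n\geq1$. Let $P=\C[z_0,\dots,z_{n+1}]$, let $P^l$ be its part of degree $l$, and let $M\subset P^d$ be the set of equations of smooth hypersurfaces. For such a hypersurface $X$, let $H^n(X)_{tr}$ be the smallest rational Hodge substructure whose complexification contains $H^{n,0}(X)$. We have the regulator
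$$\rho_X : CH^{n+1}(X,n+1)\otimes\Q\to H^n(X)_{tr}\otimes\C/\Q(n+1).$$
For $n=1$ this is the regulator on $K_2$ of a plane curve. The {\it Noether-Lefschetz locus for the regulator} is the set $\MNL\subset M$ where $\rho_X\neq0$.

Two kinds of results are known. The regulator vanishes on very general plane curves of degree at least $4$ (Collino [Co]), and on very general hypersurfaces of large degree by Nori's connectivity theorem ([N], [V3]). On the other hand it does not vanish on the tempered families of Rodriguez Villegas [RV] and Doran-Kerr [DK]. These are hypersurfaces in a toric variety with a fixed, very special, intersection with the boundary. We show that the largest families in $\MNL$ are all of this kind, provided that the toric boundary is replaced by an arbitrary log Calabi-Yau boundary and that $H^n(X)_{tr}$ is generically simple.

\begin{defn}
A family is a morphism $T\to M$ from a smooth irreducible quasi-projective variety. We write $\pi:\cX\to T$ for its total space and $h$ for the hyperplane class, and put
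$$\Gamma(T)=\{\Theta\in B^{n+1}(\cX)\mid \pi_*(\Theta\cup h^n)=0\}.$$
The family is effective if its Kodaira-Spencer map is generically injective. It is simple if $H^n(X_t)_{tr}$ is a simple Hodge structure for very general $t$. Two families are equivalent if they become projectively isomorphic after dominant generically finite base changes.
\end{defn}

The space $\Gamma(T)$ is a complement to $\pi^*B^{n+1}(T)$ in $B^{n+1}(\cX)$, and it measures the variation of regulators along $T$ (cf. \S2). Put
$$\Omega=\sum_i(-1)^iz_i\,dz_0\wedge\dots\wedge\widehat{dz_i}\wedge\dots\wedge dz_{n+1},
\qquad p_g=\dim P^{d-n-2}=\binom{d-1}{n+1}.$$

\begin{defn}
For $F\in M$ and $0\neq G\in P^{n+2}$ put
$$S(F,G)=\{F+GA\mid A\in P^{d-n-2}\}\cap M.$$
We call this family tempered if, over a dense open subset of it, a non-zero multiple of $\Omega/G$ pulls back to a Beilinson-Hodge cycle on the total space.
\end{defn}

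The pair $(\PP^{n+1},\{G=0\})$ is {\it log Calabi-Yau with maximal intersection} if, on a log resolution, $\Omega/G$ has at most simple poles and $n+1$ of its polar divisors meet. Our main theorem is the following.

\begin{thm}\label{main}
Assume $d\geq2n+5$. Let $T$ be an effective simple family and let $0\neq\Theta\in\Gamma(T)$.
\begin{itemize}
\item[$(1)$] $\dim T\leq p_g$. The bound is attained by $S(\sum z_i^d,\prod z_i)$.
\item[$(2)$] Equality holds if and only if $T$ is equivalent to a tempered family $S(F,G)$. Then $\Theta$ corresponds to a multiple of $\Omega/G$, and $(\PP^{n+1},\{G=0\})$ is log Calabi-Yau with maximal intersection.
\item[$(3)$] In the case of equality $\Gamma(T)=\Q\cdot\Theta$, and $\Theta$ lies in the image of $reg_U$ for a dense open subset $U\subset\cX$. If $n=1$, one can take for $U$ the inverse image of a dense open subset of $T$.
\end{itemize}
\end{thm}

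Assertion (3) proves Beilinson's conjecture for these cycles, in the generic form studied by de Jeu and Lewis [dJL]. For algebraic cycles we obtain the following.

\begin{cor}\label{cor}
Assume $d\geq2n+5$.
\begin{itemize}
\item[$(1)$] Let $T$ be an effective simple family whose very general member lies in $\MNL$. Then $\dim T\leq p_g$. If equality holds, $T$ is equivalent to a tempered family, and the image of $\rho_X$ has dimension one over $\Q$ for its very general member $X$.
\item[$(2)$] For very general $X:\sum z_i^d+A\prod z_i=0$, the image of $\rho_X$ is non-zero and is spanned by the regulator of an extension of $\{z_1/z_0,\dots,z_{n+1}/z_0\}$.
\item[$(3)$] For $n=1$ the families of dimension $p_g$ in $(1)$ are Zariski dense in $M$.
\end{itemize}
\end{cor}

In the moduli space these families have codimension
$$\binom{d+n+1}{n+1}-\binom{d-1}{n+1}-(n+2)^2,$$
which is $3d-9$ for curves and $2d^2-14$ for surfaces. We do not treat families that are not simple. Nor do we list the tempered pairs $(F,G)$ explicitly.

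\medbreak
The inequality in Th.\ref{main}(1) comes from the mixed Ax-Schanuel theorem of Gao-Klingler [GK] and Chiu [Ch]. We follow the method by which Gao and Zhang [GZ] compute the rank of normal functions of weight $-1$; see [Ba] and [Kh] for related bounds on period maps. The main point of the paper is the case of equality. We apply Donagi's symmetrizer lemma [DG] twice, first to produce $G$ and then to show that $G$ does not move. For curves, the symmetry used in the first step is the cubic condition of Donagi-Markman [DM]. The idea of recovering a surface from a Lagrangian family of Jacobians is due to Hurtubise [Hu].

\medbreak
Finally we consider abstract curves. Green and Griffiths [GG] proved that the regulator on $K_2\otimes\Q$ vanishes for a very general curve of genus $g\geq2$. For a family of curves we define $\Gamma(T)$ as above, with $h$ the relative canonical class. No simplicity is assumed in the next statement.

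\begin{thm}\label{mg}
Let $T$ be an effective family of smooth curves of genus $g\geq3$ with $\Gamma(T)\neq0$. Then $\dim T\leq2g-2$. If equality holds, $T$ dominates a component of the locus in $\mathcal M_g$ of covers of elliptic curves of some degree. Conversely, the very general curve in any such component has non-zero regulator on $K_2\otimes\Q$.
\end{thm}

\section{Tempered families}

Throughout we put $N=n+2$ and $a=d-N$. Chow groups and $K$-groups have rational coefficients. We use the following consequences of [De].
\begin{itemize}
\item[\bf(1-1)] Beilinson-Hodge cycles are preserved by pull-backs, by traces along finite \'etale maps, and by residues. For $q>0$, a non-zero element of $B^q(U)$ has weight $2q>q$, so it has a pole on every normal crossing compactification of $U$.
\end{itemize}
Let $\Theta$ be a regular $(n+1)$-form on the total space of a family $T$. Contracting with lifts of tangent vectors, we get linear maps
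$$\delta_\Theta : T_t(T)\to H^0(X_t,\Omega^n).$$
If $F_t$ is the equation of $X_t$, we identify the target with $P^a$ by $A\mapsto\Res(A\Omega/F_t)$. Let $\varphi:\cX\to\PP^{n+1}$ be the projection.

\begin{lem}\label{form}
Let $S'$ be \'etale over $S(F,G)$, and put $\Theta_G=-\varphi^*(\Omega/G)$ on its total space.
\begin{itemize}
\item[$(1)$] $\Theta_G$ is regular, and $\delta_{\Theta_G}(GA)=A$ for $A\in P^a$.
\item[$(2)$] If $\Theta\in\Gamma(S')$ and $\delta_\Theta=\delta_{\Theta_G}$, then $\Theta=\Theta_G$.
\end{itemize}
\end{lem}

\begin{proof}
In affine coordinates $x_1,\dots,x_{n+1}$ the total space is defined by $f=F+GA=0$. On it we have $\sum f_i\,dx_i+G\,d_SA=0$, where $f_i=\partial f/\partial x_i$ and $d_S$ differentiates the coefficients of $A$. Where $f_1\neq0$ this gives
$$-\frac{dx_1\wedge\dots\wedge dx_{n+1}}{G}=d_SA\wedge\frac{dx_2\wedge\dots\wedge dx_{n+1}}{f_1}.$$
The other charts are alike, which proves (1).

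Filter $\Omega^{n+1}_{\cX}$ by the degree in the base. The graded pieces are $\Omega^k_{S'}\otimes\Omega^{n+1-k}_{\cX/S'}$ with $k\geq1$. The component of $\Theta-\Theta_G$ with $k=1$ vanishes, and $H^0(X_t,\Omega^j)=0$ for $0<j<n$. Hence $\Theta-\Theta_G=\pi^*\beta$ for a form $\beta$ on $S'$.

Take a general line $\ell\subset\PP^{n+1}$, disjoint from $\{F=G=0\}$. After shrinking $S'$, the variety $\varphi^{-1}(\ell)$ is finite \'etale of degree $d$ over $S'$. The restriction of $\Theta_G$ to it is zero because $n+1\geq2$. The trace of the restriction of $\Theta$ is a logarithmic form with class $\pi_*(\Theta\cup h^n)=0$, so it is zero as well. Therefore $\beta=0$.
\end{proof}

\begin{prop}\label{fermat}
Let $d\geq N$, $F=\sum z_i^d$ and $G=\prod z_i$. The symbol $\xi=\{z_1/z_0,\dots,z_{n+1}/z_0\}$ extends to an element of $CH^{n+1}(\cX,n+1)$ on the total space of $S(F,G)$. In particular this family is tempered.
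\end{prop}

\begin{proof}
Let $Y$ be the hypersurface $F+uG=0$ in the total space of $\mathcal O(a)$, with fibre coordinate $u$. The open set $Y^*=\{G\neq0\}$ is the torus. At a point of $Y$ where $G=0$, the differential $dG$ involves only vanishing coordinates, while $dF\neq0$ involves only the others. So $Y$ is smooth. Setting $u=A(z)$ maps $\cX$ to $Y$, and it suffices to extend $\xi$ to $Y$.

The group $\mu_d^N\rtimes\mathfrak S_N$ acts on $Y$. It acts on $\xi$ through the sign character $\chi$ of $\mathfrak S_N$, since we work modulo torsion. The complement of $Y^*$ is a line bundle over $Z=\{F=G=0\}$. By localization and homotopy invariance [Bl], it is enough to show that $\chi$ does not occur in the higher Chow groups of $Z$.

For a set $I$ of indices put $Z_I=\{F=0,\ z_i=0\ (i\in I)\}$. It is empty if $|I|>n$. The Mayer-Vietoris spectral sequence of the closed cover $Z=\bigcup Z_i$ is built from the groups
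$$CH_*(Z_I,*)\otimes\det(\Q^I),\qquad 1\leq|I|\leq n.$$
The $\mu_d^N$-invariants of $CH_*(Z_I,*)$ are the higher Chow groups of $Z_I/\mu_d^N\cong\PP^{n-|I|}$, on which linear automorphisms act trivially. At least two indices lie outside $I$. Their transposition acts trivially on the invariant part of the group above, so $\chi$ does not occur. The last assertion follows from $d\log\xi=\pm\Omega/G$.
\end{proof}

\begin{prop}\label{dense}
Let $n=1$ and $G=z_0z_1z_2$. The set of $F\in M$ such that $\{z_1/z_0,z_2/z_0\}$ extends to the total space of $S(F,G)$ is Zariski dense.
\end{prop}

\begin{proof}
The restrictions of a general $F$ to the three coordinate lines are multiples of
$$\prod_j(z_0-\alpha_jz_1),\quad\prod_j(z_1-\beta_jz_2),\quad\prod_j(z_2-\gamma_jz_0).$$
The only constraint on the roots is $\prod_j\alpha_j\beta_j\gamma_j=(-1)^d$, and its solutions in roots of unity are Zariski dense among all solutions. For these, the tame symbols are torsion.
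\end{proof}

\section{The infinitesimal invariant}

In this section we state three theorems and a lemma, and deduce from them Th.\ref{main} and Cor.\ref{cor}. Let $T$ be a family of hypersurfaces or of curves, and put $\HH=(R^n\pi_*\Q)_{prim}$. We have a decomposition of mixed Hodge structures
$$H^{n+1}(\cX)=H^1(T,\HH)\oplus\bigoplus_{0\leq i\leq n}H^{n+1-2i}(T)\cup h^i,$$
where the first summand is the common kernel of the maps $\pi_*(\,\cdot\cup h^i)$. The terms with $i>0$ have $F^{n+1}=0$. We recall two standard facts ([Sa]).
\begin{itemize}
\item[\bf(2-1)] $\Gamma(T)=\operatorname{Hom}_{MHS}(\Q,H^1(T,\HH(n+1)))$. The class of $\Theta$ is represented by $\delta_\Theta$, viewed as a $1$-form with values in $F^n(\HH\otimes\mathcal O_T)$. Thus $\nabla\delta_\Theta=0$, and $\delta_\Theta$ determines $\Theta$.
\item[\bf(2-2)] Every $\Theta\in\Gamma(T)$ is the class of an extension
$$0\to\HH(n+1)\to\EE\to\Q\to0$$
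of admissible variations of mixed Hodge structure. The line bundle $F^0(\EE\otimes\mathcal O_T)$ has a unique section $e$ lifting $1$, and $\nabla e=\pm\delta_\Theta$. For $\xi\in CH^{n+1}(\cX,n+1)$, the derivative of the fibrewise regulator of $\xi$ is $\pm\delta_{reg(\xi)}$.
\end{itemize}

\begin{thm}\label{rank}
Let $\VV$ be a direct summand of the variation $\HH$ whose very general fibre is simple. Let $\Theta\in\Gamma(T)$, and suppose that the component $\delta$ of $\delta_\Theta$ in $\VV$ is non-zero. Then, at a general point, the differential of the period map of $\VV$ vanishes on $\Ker\delta$.
\end{thm}

In the next two theorems $T$ is a family of hypersurfaces. The first is the key result, and it does not assume simplicity.

\begin{thm}\label{key}
Assume $d\geq2n+5$. Let $T$ be effective, and let $\Theta\in\Gamma(T)$ be such that $\delta_\Theta$ is generically bijective.
\begin{itemize}
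\item[$(1)$] $T$ is equivalent to a tempered family $S(F,G)$, in such a way that $\Theta$ corresponds to $\Theta_G$.
\item[$(2)$] $\Omega/G$ is a Beilinson-Hodge cycle on a dense open subset of $\PP^{n+1}$, and $(\PP^{n+1},\{G=0\})$ is log Calabi-Yau with maximal intersection.
\item[$(3)$] Every $\Theta'\in\Gamma(T)$ with $\delta_{\Theta'}$ generically bijective is a rational multiple of $\Theta$.
\end{itemize}
\end{thm}

\begin{thm}\label{symb}
Under the assumptions of Th.\ref{key}, $\Theta$ lies in the image of $reg_U$ for a dense open subset $U\subset\cX$. If $n=1$ and $T$ is simple, one can take for $U$ the inverse image of a dense open subset of $T$.
\end{thm}

\begin{lem}\label{open}
Assume $d\geq2n+5$ and let $G=\prod z_i$. Then $S(F,G)$ is effective and simple for all $F$ in a Zariski neighbourhood of $\sum z_i^d$.
\end{lem}

We deduce Th.\ref{main}. Let $\VV\subset\HH$ be the summand with very general fibre $H^n(X_t)_{tr}$. The form $\delta_\Theta$ takes values in it. By the infinitesimal Torelli theorem (3-2) below, the period map of $\VV$ is generically an immersion. Th.\ref{rank} then shows that $\delta_\Theta$ is generically injective for every $0\neq\Theta\in\Gamma(T)$. Hence $\dim T\leq p_g$. The bound is attained by Lem.\ref{form}, Pr.\ref{fermat} and Lem.\ref{open}. If $\dim T=p_g$, every non-zero $\delta_\Theta$ is generically bijective, so (2) and (3) follow from Th.\ref{key} and Th.\ref{symb}. The converse in (2) holds because $\dim S(F,G)=p_g$.

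\medbreak
Next we deduce Cor.\ref{cor}. We may assume $\dim T>0$. Let $t\in T$ be Hodge generic, and generic over a countable field of definition of the family. Suppose that $\xi_1,\dots,\xi_r$ are cycles on $X_t$ whose images under $\rho_{X_t}$ are linearly independent. They spread out over a variety smooth over $T$. Cutting it by a multisection through the given point, we may assume that they are defined on the total space of an \'etale neighbourhood $T'$ of $t$.

Their classes in $\Gamma(T')$ are independent. Indeed, by (2-2) a relation among them makes the same combination of regulators a flat section of $\VV\otimes\C/\Q(n+1)$. But $\VV$ is simple and non-constant on $T'$, so it has no invariants by the theorem of the fixed part. Thus $r\leq\dim\Gamma(T')$, and (1) follows from Th.\ref{main} for $T'$.

The symbols of Pr.\ref{fermat} and Pr.\ref{dense} have regulators with non-zero derivative by Lem.\ref{form}. These regulators are therefore non-zero at a very general point. Together with Lem.\ref{open} and (1), this proves (2) and (3).

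\section{Jacobian rings and symmetrizers}

For $F\in M$ let $J\subset P$ be the ideal of the partial derivatives of $F$, and put $R=P/J$. We use the following theorems of Griffiths and Macaulay ([V2], Ch.6).
\begin{itemize}
\item[\bf(3-1)] Residues give isomorphisms $P^a=R^a\cong H^{n,0}(X)$ and $R^{a+d}\cong H^{n-1,1}(X)_{prim}$. For a tangent vector $w\in P^d$ and constant $A\in P^a$,
$$\nabla_w\Res(A\Omega/F)=-\Res(wA\Omega/F^2).$$
Modulo $F^n$ this is multiplication by $w$, up to a non-zero constant. The kernel of the Kodaira-Spencer map is $J^d$, the tangent space to the $\GL_N$-orbit of $F$. It has dimension $N^2$.
\item[\bf(3-2)] Let $R'$ be the quotient of $P$ by a regular sequence of $N$ forms of degree $c$, and put $s=N(c-1)$. Then multiplication $R'^{\,l}\otimes R'^{\,s-l}\to R'^{\,s}\cong\C$ is a perfect pairing. In particular $R^d\to\operatorname{Hom}(R^a,R^{a+d})$ is injective.
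\end{itemize}
The next lemma is the symmetrizer lemma of [DG]. We include the proof because we also need the case $b<a$.

\begin{lem}\label{sym}
Let $R'=P/J'$ be as in {\rm(3-2)}, let $a\geq1$, and assume $s-b\geq\max(a+1,c)$. Let $\kappa:P^a\to R'^{\,b}$ be a linear map such that
$$A\,\kappa(B)=B\,\kappa(A)\ \text{ in }R'^{\,a+b}\quad\text{for all }A,B\in P^a.$$
Then $\kappa$ is multiplication by a unique element of $R'^{\,b-a}$. In particular $\kappa=0$ if $b<a$.
\end{lem}

\begin{proof}
Put $k=s-b$. By duality, we must show that the kernel of the surjection $P^a\otimes R'^{\,k}\to R'^{\,k+a}$ is spanned by the elements
\begin{equation}\label{kos}
A\otimes BC-B\otimes AC\qquad(A,B\in P^a,\ C\in P^{k-a}).
\end{equation}
Since $k\geq c$, we have $J'^{\,k+a}=P^aJ'^{\,k}$, so it suffices to prove this with $P$ in place of $R'$. Any two factorizations of a monomial into factors of degrees $a$ and $k$ are connected by exchanges of one variable. The kernel is therefore spanned by elements $z_iu\otimes z_jv-z_ju\otimes z_iv$ with $u,v$ monomials. As $\deg v=k-1\geq a$, we can write $v=mv'$ with $\deg m=a$. Modulo \eqref{kos}, both terms equal $m\otimes z_iz_juv'$.
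\end{proof}

From now on assume $d\geq2n+5$, that is, $a>N$. Then
\begin{equation}\label{num}
(N-1)d-2N\geq d-1>a.
\end{equation}
So the lemma applies to $R$ for all $b\leq d$.

\medbreak
We prove Lem.\ref{open}. Consider the following two Zariski open conditions on $F\in M$.
\begin{itemize}
\item[(i)] Multiplication by $G$ is injective from $P^a$ to $R^d$.
\item[(ii)] If $\epsilon\in\operatorname{End}(P^a)$ and $G(A\epsilon(B)-B\epsilon(A))\in J$ for all $A,B\in P^a$, then $\epsilon$ is a scalar.
\end{itemize}
For $F=\sum z_i^d$ we have $(J:G)=(z_0^{d-2},\dots,z_{n+1}^{d-2})$. Since $a<d-2$, (i) holds. Condition (ii) is Lem.\ref{sym} for $P/(J:G)$ with $b=a$, which applies by \eqref{num}.

Condition (i) implies that $S=S(F,G)$ is effective. Suppose that $S$ is not simple. Then $H^n(X_t)_{tr}=H_1\oplus H_2$ at a Hodge generic point, and by minimality both summands have non-zero $(n,0)$-part. On a finite \'etale cover of $S$, the projector onto $H_1$ extends to an endomorphism $\epsilon$ of the variation $\HH$. At a point over $F$ it commutes with $\nabla_{GA}$ for all $A$, so that
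$$GA\,\epsilon(B)=\epsilon(GAB)=GB\,\epsilon(A)\quad\text{in }R^{a+d}.$$
Since $\epsilon$ is not a scalar on $P^a$, this contradicts (ii). The proof of Lem.\ref{open} is complete.

\section{Proof of the key theorem}

We prove Th.\ref{key}. Shrink $T$ so that the Kodaira-Spencer map is injective and $\delta_\Theta$ is bijective everywhere. Put $\tilde T=\GL_N\times T$ and define
$$F:\tilde T\to M,\qquad(g,t)\mapsto F_t\circ g.$$
This family is isomorphic to the pull-back of $\cX$. We keep the name $\Theta$ for the pull-back of the form, and write $\delta=\delta_\Theta$. By (3-1) the map $F$ is an immersion. We identify the tangent space at a point of $\tilde T$ with its image $W\subset P^d$. Then there is an exact sequence
$$0\to J^d\to W\overset{\delta}{\longrightarrow}P^a\to0.$$

\Claim{1} {\it There is a morphism $G:\tilde T\to P^N$ such that, at every point, $GP^a\subset W$ and $\delta(GA)=A$ for all $A\in P^a$.}

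\begin{proof}
Let $\kappa:P^a\to W/J^d\subset R^d$ be the inverse of $\delta$. Reducing $\nabla\delta=0$ modulo $F^n$ gives $w\,\delta(w')=w'\,\delta(w)$ in $R^{a+d}$ for $w,w'\in W$. This says that $A\kappa(B)=B\kappa(A)$. By Lem.\ref{sym}, $\kappa$ is multiplication by a unique $G\in R^N$, and $R^N=P^N$ because $N<d-1$. As the unique solution of a linear system, $G$ depends algebraically on the point.
\end{proof}

Each $A\in P^a$ thus defines a vector field $v_A$ on $\tilde T$ with $v_A(F)=GA$.

\Claim{2} {\it We have $v_A(G)=0$ for all $A$, and the fields $v_A$ commute.}

\begin{proof}
The section $\delta(v_B)$ is $\Res(B\Omega/F)$ with $B$ constant. By (3-1),
$$\nabla_{v_A}\delta(v_B)=-\Res(GAB\,\Omega/F^2),$$
which is symmetric in $A$ and $B$. Now use the full equation
$$0=(\nabla\delta)(v_A,v_B)=\nabla_{v_A}\delta(v_B)-\nabla_{v_B}\delta(v_A)-\delta([v_A,v_B]).$$
It shows that $[v_A,v_B]\in\Ker\delta$, that is,
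$$[v_A,v_B](F)=v_A(G)\,B-v_B(G)\,A\in J^d.$$
So $A\mapsto v_A(G)$ is a map $P^a\to R^N$ satisfying the hypothesis of Lem.\ref{sym}. Since $N<a$, it is zero. Then $[v_A,v_B](F)=0$, and $F$ is an immersion.
\end{proof}

Fix a point of $\tilde T$, and let $F_0,G_0$ be the values of $F,G$ there. By Claim 2 the fields $v_A$ have an integral germ through this point, on which $G=G_0$. The map $F$ sends this germ isomorphically onto a neighbourhood of $F_0$ in $S=S(F_0,G_0)$. Let $S'$ be its Zariski closure. Since $F$ is quasi-finite, $S'$ has dimension $p_g$ and dominates $S$. It also dominates $T$, because $W=J^d\oplus G_0P^a$. Hence $T$ and $S$ are equivalent.

Shrink $S'$ so that it is finite \'etale over an open subset of $S$. The identity $\delta(G_0A)=A$ holds on the germ, hence on $S'$. By Lem.\ref{form}, $\Theta=\Theta_{G_0}$ over $S'$. Taking the trace, we see that $S$ is tempered. This proves (1).

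\medbreak
The total space over $S'$ dominates $\PP^{n+1}$. Choose a locally closed subvariety of it which is finite \'etale over a dense open subset of $\PP^{n+1}$. Restricting $\Theta$ to it and taking the trace, we find by (1-1) that $\Omega/G_0$ is a Beilinson-Hodge cycle on that open subset. In particular it has at most a simple pole along every divisor over $\PP^{n+1}$. On a normal crossing compactification it has a pole, by (1-1). The residue there is again a non-zero Beilinson-Hodge cycle. Repeating this $n+1$ times, we reach a point lying on $n+1$ polar divisors. This proves (2).

\medbreak
For (3), shrink $T$ again and let $G'$ be attached to $\Theta'$ by Claim 1.

\Claim{3} {\it At every point $G'$ is proportional to $G$.}

\begin{proof}
Otherwise let $H$ be their greatest common divisor, and put $k=N-\deg H\geq1$. The subspace $GP^a+G'P^a$ of $W=J^d\oplus GP^a$ has dimension $2\dim P^a-\dim P^{a-k}$, and it lies in the ideal $(H)$. Therefore
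\begin{equation}\label{gcd}
\dim(J^d\cap(H))\geq\dim P^a-\dim P^{a-k}.
\end{equation}
If $n\geq2$, the right side is at least $\binom{a+n}{n}\geq\binom{2n+3}{2}>N^2$, which is impossible.

If $n=1$, then $a\geq4$, and the right side is $a+1$, $2a+1$, $3a$ for $k=1,2,3$. We show that the left side is at most $3$, $5$, $9$ respectively, which is a contradiction. For $k=3$ this is clear. For $k\leq2$, two general linear combinations $f_1,f_2$ of the partials of $F$ form a regular sequence in $P/(H)$. Hence the image of $P^1f_1+P^1f_2\subset J^d$ in $P/(H)$ has dimension $6$ if $k=1$ and $4$ if $k=2$. Since $\dim J^d=9$, the bounds follow.
\end{proof}

Thus $\delta_{\Theta'}=c\,\delta_\Theta$ for a function $c$. Both forms are closed, so $dc\wedge\delta_\Theta=0$. Since $\delta_\Theta$ has rank at least $2$, $c$ is constant. By (2-1) $\Theta'=c\,\Theta$, and $c\in\Q$ because both classes are rational. The proof of Th.\ref{key} is complete.

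\section{Proof of the rank theorem}

We prove Th.\ref{rank}. We need two results on an admissible graded-polarizable integral variation of mixed Hodge structure over a smooth irreducible variety $Z$. Let $\mathbf G$ be its connected algebraic monodromy group. Let $\check D$ be the $\mathbf G(\C)$-orbit of the Hodge filtration at a point; the local period map takes values in $\check D$.
\begin{itemize}
\item[\bf(5-1)] ([An], \S5, Th.1.) $\mathbf G$ is a normal subgroup of the Mumford-Tate group at a Hodge generic point.
\item[\bf(5-2)] ([GK], Th.1.1 and the paragraph following it; [Ch].) Let $L\subset Z$ be an irreducible analytic germ which is Zariski dense in $Z$. Then the Zariski closure in $Z\times\check D$ of the graph of the period map on $L$ has dimension at least $\dim L+\dim\check D$.
\end{itemize}

Push out the extension (2-2) to $0\to\VV(n+1)\to\EE\to\Q\to0$. After scaling $\Theta$ we may assume that it is integral. Shrink $T$ so that $\delta$ has constant rank $r$. As $\delta$ takes values in $F^n$ and $n\geq1$, we have
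\begin{equation}\label{small}
r<\operatorname{rank}\VV.
\end{equation}
Let $t\in T$ be very general and write $V=\VV_t(n+1)$. In a flat trivialization near $t$, the section $e$ is a holomorphic map to $\EE_t\otimes\C$ with differential $\pm\delta$. Let $L$ be the germ at $t$ of its level set. It is smooth of codimension $r$, with tangent space $\Ker\delta$. Let $Z$ be the smooth locus of the Zariski closure of $L$. Moving $t$ to a very general point of $L$, we may assume $t\in Z$. Let $\mathbf G$ be the connected monodromy group of $\EE|_Z$.

\Claim{1} {\it If $\mathbf G\neq1$, it contains the group $V=\operatorname{Hom}(\Q,V)$ of translations of $\EE_t$.}

\begin{proof}
Let $\mathbf P$ be the Mumford-Tate group of $\EE_t$. Since $\delta\neq0$, the very general value $e(t)$ is not rational. So $\EE_t$ does not split, and $\mathbf P$ is not reductive. Its unipotent radical is a non-zero Hodge substructure of $V$, hence equals $V$. By (5-1), $\mathbf G$ is normal in $\mathbf P$.

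If $g\in\mathbf G$ moves a vector $v\in V$, then the commutator of $g$ with the translation by $v$ lies in $\mathbf G$, and it is the translation by $gv-v\neq0$. If $\mathbf G$ acts trivially on $V$, it consists of translations. In both cases $\mathbf G\cap V\neq0$. This subspace is stable under $\mathbf P$, so it equals $V$.
\end{proof}

Suppose $\mathbf G\neq1$. Send a filtration in $\check D$ to the generator of its $F^0$ that lifts $1$. By Claim 1, this map to the affine space $e(t)+V_\C$ is equivariant for all translations. Its fibres therefore have codimension $\dim V$. The period map sends $L$ into one fibre, so (5-2) gives
$$\dim Z+\dim\check D-\dim V\geq\dim L+\dim\check D.$$
Hence $r\geq\dim Z-\dim L\geq\dim V$, which contradicts \eqref{small}.

Thus $\mathbf G=1$, and the period map is constant on $L$. This proves the assertion of Th.\ref{rank} at very general points, and by continuity on all of the shrunken $T$.

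\section{Surjectivity of the regulator map}

We prove Th.\ref{symb}. Call a rational $q$-form on a variety $Y$ {\it symbolic} if it lies in the image of $d\log$ on $K^M_q(\C(Y))$. A symbolic form lies in the image of $reg_U$ for some dense open $U$. Since $d\log$ takes norms to traces, a form is symbolic as soon as its pull-back to a finite extension of $\C(Y)$ is so.

\begin{prop}\label{cy}
Let $Y$ be a normal projective variety of dimension $q$. Let $\sigma\neq0$ be a Beilinson-Hodge cycle of degree $q$ on a smooth dense open subset, with $\dv_Y(\sigma)\leq0$. Then $\sigma$ is symbolic.
\end{prop}

\begin{proof}
We use induction on $q$, the case $q=0$ being clear. Since $\sigma$ is logarithmic, the pair $(Y,-\dv\sigma)$ is log canonical. Let $E$ be a divisor over $Y$ along which $\sigma$ has a pole; one exists by (1-1). By [Ko], \S1.4, there is a projective birational model $Y'\to Y$ on which $E$ appears, such that $D'=-\dv_{Y'}(\sigma)$ is effective and $(Y',D')$ is dlt. By adjunction ([Ko], \S\S4.1--4.2), $E$ is normal and $-\dv(\Res_E\sigma)$ is the different, which is effective. So $\Res_E\sigma$ is symbolic by induction. This applies to every such $E$.

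Since $K_{Y'}=-D'$ with $D'\neq0$, the canonical class is negative on a general complete intersection curve. Hence $Y$ is uniruled [MM], and $\C(Y)$ has a finite extension of the form $K(x)$ with $x$ transcendental over $K$. The pull-back $\sigma'$ of $\sigma$ has at most simple poles on $\PP^1_K$. Enlarging $K$, we may assume that its finite poles $x_i$ lie in $K$. Partial fractions give
$$\sigma'=\sum_id\log(x-x_i)\wedge\Res_{x=x_i}\sigma'.$$
The valuation at $x=x_i$ restricts to a divisorial valuation of $\C(Y)$. The residue of $\sigma'$ is the pull-back of the residue of $\sigma$ there, multiplied by the ramification index. So $\sigma'$ is symbolic, and hence so is $\sigma$.
\end{proof}

By Th.\ref{key}(2) the proposition applies to $\Omega/G$ on $\PP^{n+1}$. By Th.\ref{key}(1), $\Theta$ becomes symbolic over a finite extension of $\C(\cX)$. This proves the first assertion of Th.\ref{symb}.

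\medbreak
Now let $n=1$ and let $T$ be simple. After shrinking $T$ we have $\Theta=reg_{\cU}(\xi)$, where $\cU$ is the complement in $\cX$ of disjoint irreducible divisors $D_i$, finite \'etale over $T$. Since $\Theta$ has no residues, the tame symbols $c_i$ of $\xi$ along $D_i$ are constants. Consider the exact sequence
$$0\to H^1(\cU,\Q(1))\otimes\C^*\to H^2_D(\cU,\Q(2))\to B^2(\cU)\to0.$$
Lift $\Theta$ to $H^2_D(\cX,\Q(2))$ and subtract the lift from the Deligne class of $\xi$. We get an element of the left-hand group with residue $\sum D_i\otimes c_i$. Therefore
$$\sum_iD_i\otimes c_i=\sum_jZ_j\otimes b_j,$$
where $b_j\in\C^*$ and each $Z_j$ is a $\Q$-divisor homologous to zero on $\cX$.

The section of the relative Jacobian defined by a multiple of $Z_j$ has zero class in $H^1(T,\HH(1))$. Up to torsion it therefore lies in the fixed part, which is zero because $\HH$ is simple and non-constant. So $Z_j=\dv(f_j)$ on the generic fibre, with $f_j\in\C(\cX)^*\otimes\Q$. Correcting $\xi$ by the symbols $\{b_j,f_j\}$ removes its tame symbols on the generic fibre and does not change $d\log\xi$. By localization, the corrected element extends over a dense open subset of $T$. The proof of Th.\ref{symb} is complete.

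\section{Curves of genus $g$}

We prove Th.\ref{mg}. After a finite \'etale base change, $\HH$ is a direct sum of variations with simple very general fibres. Choose a summand $\VV$ in which some $\delta_\Theta$ has a non-zero component $\delta$. Let $C$ be a general fibre, and put
$$H=H^0(C,K_C),\qquad V=H\cap(\VV_t\otimes\C),\qquad m=\dim V.$$
The space $\Ker\delta$ has codimension at most $m$ in $T_t(T)\subset H^0(C,2K_C)^*$. By Th.\ref{rank} it annihilates $V\cdot H$.

We estimate $\dim(V\cdot H)$. If $m=1$, it is $g$. If $m\geq2$, take a basis $v_1,\dots,v_m$ of $V$ with strictly decreasing orders of vanishing at a point, and let $V_i$ be spanned by $v_1,\dots,v_i$. Comparing orders of vanishing gives $\dim V_{i+1}H>\dim V_iH$. Let $D$ be a divisor in the moving part of the pencil $V_2$. The base point free pencil trick gives $\dim V_2H=2g-h^0(K_C-D)$. Now $h^0(K_C-D)$ is at most $g-1$, and at most $g-2$ if $K_C$ is very ample. So $\dim(V\cdot H)\geq g+m-1$ always, and $\dim(V\cdot H)\geq g+m$ if $m\geq2$ and $C$ is not hyperelliptic.

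\begin{description}
\item[Case (1)] The general fibre is hyperelliptic. Then $V\cdot H$ lies in the invariant part of $H^0(C,2K_C)$. This part has dimension $2g-1$, and its dual contains $T_t(T)$. Hence
$$\dim T\leq(2g-1)-(g+m-1)+m=g<2g-2.$$
\item[Case (2)] The general fibre is not hyperelliptic and $m\geq2$. Then
$$\dim T\leq(3g-3)-(g+m)+m=2g-3.$$
\item[Case (3)] $m=1$. Then $\dim T\leq(3g-3)-g+1=2g-2$, and the fibres are covers of elliptic curves of a fixed degree.
\end{description}
A count of branch points shows that the locus of such covers has pure dimension $2g-2$, while the covers of a fixed elliptic curve have $2g-3$ moduli. This proves the inequality and the assertion on equality.

Conversely, the same count shows that the elliptic curve varies along every component of this locus. After a generically finite base change, the family of curves therefore maps dominantly to the total space of the pencil $z_0^3+z_1^3+z_2^3+uz_0z_1z_2=0$. Pull back the cycle of Pr.\ref{fermat} for $n=1$ and $d=3$. By Lem.\ref{form} and (2-2) its regulator has non-zero derivative, so it is non-zero on a very general fibre. The proof of Th.\ref{mg} is complete.

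\end{document}
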